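# Separation of variables for Koornwinder polynomials, with an explicit inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the separation of variables of de Gier and Ponsaing from symplectic characters to the six-parameter Koornwinder polynomials. We construct the Q-operator, the factorised separation chain, the separation equation and the inverse separating operator. Limits give the same results for $BC_n$ Jacobi polynomials, and an inverse separating operator for Jack polynomials at every positive coupling. We also obtain a positive product formula for Jacobi polynomials on a three-dimensional set of multiplicities.

## 1. Known results and what is new

Let $K_\lambda$ be a basis of symmetric polynomials in $n$ variables, normalised to be $1$ at a base point. Let $\rho_k$ set all but the first $k$ variables to their base values, and put $\varphi_\lambda=\rho_1K_\lambda$. The Kuznetsov–Sklyanin scheme asks for explicit operators, independent of $\lambda$, such that
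$$Q_zK_\lambda=\varphi_\lambda(z)K_\lambda,\qquad \rho_{k-1}Q_z=\mathcal A_k(z)\rho_k. \tag{1}$$
Then $S_k=\mathcal A_1(z_1)\cdots\mathcal A_k(z_k)$ separates variables:
$$S_k\rho_kK_\lambda=\varphi_\lambda(z_1)\cdots\varphi_\lambda(z_k). \tag{2}$$
One also wants $S_k^{-1}$ and a one-variable equation for $\varphi_\lambda$.

The best previous results known to me are these.

- De Gier and Ponsaing [dGP] carried out the scheme for symplectic characters, following the Schur case [KS]. They proposed the $BC$ Jacobi and Koornwinder cases as open problems. They also noted that the inverse was unknown even for Jack polynomials.
- Kuznetsov, Mangazeev and Sklyanin [KMS] constructed $Q_z$ and $\mathcal A_k$ for Jack polynomials.
- Gorin and Panova [GP] expressed $\rho_kK_\lambda$ through $\varphi_\lambda$ for determinantal families, including Jacobi polynomials with coupling $\theta=1$.
- Cuenca [C] did the same for type $A$ Macdonald polynomials with $t=q^\theta$, where $\theta$ is a positive integer.
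- For Koornwinder polynomials, Rains [R2] found integral operators that shift the parameters. Masuda [Ma] found an infinite commuting family of difference operators.

This paper proves the following.

1. Explicit formulas for $Q_z$, $\mathcal A_k$, $S_k^{-1}$ and the separation equation for Koornwinder polynomials. They hold for every $n$, with no relation among the six parameters (Theorems 1–3).
2. The same for Jacobi polynomials with any $\theta>0$, and the inverse of the Jack separating operator for any $\theta>0$ (Theorem 4).
3. A positive product formula for Jacobi polynomials when one argument has a single nonzero coordinate (Theorem 5). The formulas of Remling and Rösler [RR] allow two arbitrary arguments, but require $\theta\in\{\frac12,1,2\}$.

Our inverse is an explicit finite sum on each polynomial. We do not claim that it has finite order as a difference operator.

## 2. Notation and main theorems

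Let $0<q,t<1$ and $a,b,c,d\in(-1,1)$ with $abcd>0$. The algebraic identities below extend to generic complex parameters by analytic continuation.

Write $(u)_m=(u;q)_m$. Several arguments, or a sign $\pm$, denote a product. Put
$$\langle x;y\rangle=x+x^{-1}-y-y^{-1},\qquad [x;y]_m=\prod_{j=0}^{m-1}\langle x;yq^j\rangle,\qquad (u)_\mu=\prod_i(ut^{1-i})_{\mu_i},$$
$$a_k=at^{n-k},\qquad \alpha=\sqrt{abcd/q},\qquad \beta=\sqrt{qt}\,\alpha t^{n-1},\qquad s_\lambda=(\alpha q^{\lambda_i}t^{n-i})_{i=1}^n .$$
Let $\Lambda_m$ be the ring of Laurent polynomials in $m$ variables that are invariant under permutations and inversions. Let $F_N\subset\Lambda_m$ consist of those of degree at most $N$ in each variable.

For $u=(u_1,u_2,\dots)$ set
$$\Delta(x;u)=\prod_{i<j}(x_i^\pm x_j^\pm)_\infty\prod_i\frac{(x_i^{\pm2})_\infty}{\prod_r(u_rx_i^\pm)_\infty}.$$
The Koornwinder polynomial $K_\lambda\in\Lambda_n$ is a combination of the orbit sums $m_\mu$ with $\mu\le\lambda$ in dominance order. It is orthogonal to all $m_\mu$ with $\mu<\lambda$, on the unit torus, for the weight
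$$\Delta_K(x)=\Delta(x;a,b,c,d)\Big/\prod_{i<j}(tx_i^\pm x_j^\pm)_\infty .$$
The base point is $(a_1,\dots,a_n)$. Thus $K_\lambda(a_1,\dots,a_n)=1$ and $\rho_kf=f(x_1,\dots,x_k,a_{k+1},\dots,a_n)$.

### 2.1 The Q-operator and the chain

Take $m$ variables and $2m+2$ parameters $u_r$ whose product $U$ lies in $(0,1)$. Let $T_i$ be the shift $x_i\mapsto qx_i$. Define
$$L_u=\sum_{i=1}^m\sum_{\varepsilon=\pm1}Y_i(x^\varepsilon)(T_i^\varepsilon-1),\qquad 
Y_i(x)=\frac{\prod_r(1-u_rx_i)}{(1-x_i^2)(1-qx_i^2)\prod_{j\ne i}(1-x_ix_j^\pm)} .$$
Put $\gamma_j=(q^{-j}-1)(1-Uq^{j-1})$ and
$$E_u=\prod_{j\ge1}\Big(1-\frac{L_u}{\gamma_j}\Big),\qquad 
\tau_z[u]=\sum_{j\ge0}\frac{q^{j(j+1)/2}(a_1z^\pm)_j}{(q,a_1b,a_1c,a_1d)_j}\prod_{i=0}^{j-1}(\gamma_i-L_u).$$
By Lemma 1 below, both expressions stop at $j=N$ on $F_N$. If all $|u_r|<1$, then $E_u$ is the normalised torus integral against $\Delta(\,\cdot\,;u)$. A superscript will indicate the variables on which an operator acts.

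**Theorem 1.** *For $f\in\Lambda_n$ and auxiliary variables $w_1,\dots,w_{n-1}$, define*
$$Q_zf=E^w_{(\sqrt t\,x_1^\pm,\dots,\sqrt t\,x_n^\pm)}\ \tau^x_z[a,b,c,d,\sqrt t\,w_1^\pm,\dots,\sqrt t\,w_{n-1}^\pm]\,f .$$
*For $f\in\Lambda_k$ and $1\le k\le n$, define*
$$\mathcal A_k(z)f=E^w_{(\sqrt t\,x_1^\pm,\dots,\sqrt t\,x_{k-1}^\pm,\ \sqrt t\,a_k,\ \sqrt t/a)}\Big(\tau^x_z[a_k,b,c,d,\sqrt t\,w_1^\pm,\dots,\sqrt t\,w_{k-1}^\pm]\,f\Big)\Big|_{x_k=a_k}.$$
*These operators satisfy (1), and hence (2).*

Being diagonal in the basis $K_\lambda$, the $Q_z$ commute with each other and with the Koornwinder–van Diejen Hamiltonians.

### 2.2 The inverse

Let $P_\mu$ be the monic Macdonald polynomial and $\psi_{\mathsf T}$ its tableau weights [M]. Put
$$b_\mu=\prod_{(i,j)\in\mu}\frac{1-q^{\mu_i-j}t^{\mu_j'-i+1}}{1-q^{\mu_i-j+1}t^{\mu'_j-i}},\qquad 
\Gamma_\mu=\frac{\prod_{(i,j)\in\mu}a_1\beta\,q^{2j-2}t^{2-2i}}{(t^n,a_1b,a_1c,a_1d)_\mu}.$$
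Okounkov's interpolation polynomial in $k$ variables is the following sum over reverse tableaux of shape $\mu$ with entries in $\{1,\dots,k\}$ ([O]; [K, §6]):
$$I_\mu(x;\sigma)=\sum_{\mathsf T}\psi_{\mathsf T}\prod_{(i,j)\in\mu}\big\langle x_{\mathsf T(i,j)};\,\sigma q^{j-1}t^{k+1-i-\mathsf T(i,j)}\big\rangle. \tag{3}$$

Define a one-variable transform $\mathcal T$ by
$$e_m(z)=\frac{(a_1z^\pm)_m}{(t^n,a_1b,a_1c,a_1d)_m}\ \longmapsto\ \frac1{(\beta v^\pm)_m}.$$
Equivalently, $\mathcal T$ sends $\Gamma_{(m)}[z;a_1]_m$ to $1/[v;\beta]_m$. On functions of several variables, $\mathcal T$ acts in each variable.

With $y'=yt^{1-k}$, let
$$M_y(v)=\prod_{i\ne j}\frac{(v_i/v_j)_\infty}{(tv_i/v_j)_\infty}\prod_{i<j}\frac{(1-v_iv_j)(qv_iv_j/t)_\infty}{(tv_iv_j)_\infty}\prod_{i=1}^k\frac{(1-v_i^2)(qyv_i,qv_i/y')_\infty}{(y'v_i,v_i/y)_\infty}.$$
Write $\mathrm{CT}$ for the mean over a sufficiently small torus $|v_1|=\dots=|v_k|$.

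**Theorem 2.** *The operator $S_k$ is a bijection of $\Lambda_k$ that preserves each $F_N$. For $f\in F_N$ and $y=\beta/q$,*
$$S_k^{-1}f(x)=\sum_{\mu\subset N^k}b_\mu\Gamma_\mu\frac{(qt^{k-1})_\mu}{(t^k)_\mu}\,I_\mu(x;a_k)\,\frac{\mathrm{CT}\big[M_y(v)\,I_\mu(v;y')\,\mathcal Tf(v)\big]}{\mathrm{CT}[M_y]}.$$

### 2.3 The separation equation

Let $T$ be the shift $z\mapsto qz$. Define operators of Askey–Wilson type by
$$G_p=g_p(z)(T-1)+g_p(z^{-1})(T^{-1}-1)+1+\frac{pa_1bcd}{q^2}-\frac{(p/q,a_1b/q,a_1c/q,a_1d/q)_1}{(a_1z^\pm/q)_1},$$
$$g_p(z)=\frac{(a_1z,bz,cz,dz,pz/a_1)_1}{(z^2,qz^2,qz/a_1)_1}.$$
For a Laurent polynomial $f(v)$, define the polynomial $f^\flat$ by
$$f^\flat(v+v^{-1})=\frac{f(v)-f(v^{-1})}{v-v^{-1}}.$$
Put $\eta=\alpha/\sqrt t$, $\ \beta_0=\eta t^n=\beta/\sqrt q$, and $\chi(v)=\prod_{i=1}^n\langle\sqrt t\,v;s_{\lambda,i}\rangle$.

**Theorem 3.** *We have $W_\lambda\varphi_\lambda=0$, where*
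$$W_\lambda=\big((v^{-1}-\eta)\chi\big)^\flat\!\Big(\frac{G_{qt^n}}{\beta_0}\Big)-\chi^\flat\!\Big(\frac{G_{qt^n}}{\beta_0}\Big)\Big(\frac{G_0}{\beta_0}-\eta\Big).$$
*This operator is nonzero and involves only the shifts $T^{-n},\dots,T^n$. It is affine in the elementary symmetric functions of the numbers $s_{\lambda,i}+s_{\lambda,i}^{-1}$.*

## 3. Proof of Theorem 1

We use Gustafson's integral ([G]; [R2, Theorem 3.1]). For $2m+2$ parameters with $|u_r|<1$, the mean of $\Delta(x;u)$ over the unit $m$-torus is
$$\frac{2^mm!}{(q)_\infty^m}\,\frac{(U)_\infty}{\prod_{r<s}(u_ru_s)_\infty}. \tag{4}$$

**Lemma 1.**

(a) *$L_u$ preserves $\Lambda_m$, and $(L_u-\gamma_N)F_N\subset F_{N-1}$.*

(b) *If all $|u_r|<1$, then $L_u$ is symmetric for the bilinear form $\int fg\,\Delta(x;u)$. Moreover $E_uf=\int f\Delta\big/\int\Delta$.*

(c) *If $u=(u',y,y^{-1})$, then $(L_uf)|_{x_m=y}=L_{u'}(f|_{x_m=y})$. The same holds for $E_u$ and $\tau_z[u]$.*

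*Proof.* (a) The poles at $qx_i^{\pm2}=1$ cancel, because $T_i^{\pm1}f=f$ there. The other poles are at most simple and lie on reflection hypersurfaces. They cancel because $L_uf$ is invariant.

As $x_1\to\infty$, we have $Y_1(x)\to U/q$ and $Y_1(x^{-1})\to1$, while $Y_j(x^{\pm1})\to0$ for $j\neq1$. So $L_u$ preserves $F_N$ and multiplies the coefficient of $x_1^N$ by $(U/q)(q^N-1)+q^{-N}-1=\gamma_N$.

(b) The part of $Y_i\Delta$ that depends on $x_i$ is
$$\frac{(q^2x_i^2,x_i^{-2})_\infty\prod_{j\ne i}(qx_ix_j^\pm,x_j^\pm/x_i)_\infty}{\prod_r(qu_rx_i,u_r/x_i)_\infty}.$$
This is holomorphic for $1\le|x_i|\le q^{-1}$. It is invariant under $x_i\mapsto1/(qx_i)$, which exchanges $f$ and $T_if$. Hence
$$\int g\,Y_i\,(T_if-f)\Delta=-\tfrac12\int(T_ig-g)(T_if-f)Y_i\Delta .$$
The terms with $\varepsilon=-1$ give the same integrals, so $L_u$ is symmetric. Since $L_u1=0$, we get $\int(E_uf)\Delta=\int f\Delta$. By (a), $E_uf$ is a constant.

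(c) Let $y$ be generic. At $x_m=y$, both $Y_m(x^{\pm1})$ vanish. For $i<m$, the factor $(1-yx_i)(1-x_i/y)$ cancels in $Y_i$. The identity is a Laurent polynomial in $y$, so it holds for all $y\ne0$. Finally, $u$ and $u'$ have the same product $U$, and hence the same $\gamma_j$. ∎

By (a), $Q_z$ maps $\Lambda_n$ to itself. We now prove the theorem in four steps.

**Step 1: symmetry.** We use the double integral that underlies Gustafson's evaluation of $\int\Delta_K$ (see [R2, §3]). By (4), the normalising factor of $E^w$ is a constant times $\prod_{i<j}(tx_i^\pm x_j^\pm)_\infty$. This cancels the corresponding denominator of $\Delta_K$. Therefore
$$\int g\,(Q_zf)\,\Delta_K=\mathrm{const}\int_w\Delta(w;\varnothing)\int_x g\,(\tau_z[u]f)\,\Delta(x;u),\qquad u=(a,b,c,d,\sqrt t\,w^\pm).$$
By Lemma 1(b), this is symmetric in $f$ and $g$.

**Step 2: triangularity.** Fix $1\le r\le n$. Multiply $x_1,\dots,x_r$ and $w_1,\dots,w_{\min(r,n-1)}$ by $R$, and let $d_r$ denote the degree in $R$ of a rational function. Shifts preserve $d_r$.

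Up to constants and inversion of the variables, the coefficients of the operators $L^x$ and $L^w$ occurring in $Q_z$ are
$$\frac{(ax_i,bx_i,cx_i,dx_i)_1}{(x_i^2,qx_i^2)_1}\,\frac{\prod_{j=1}^{n-1}\langle\sqrt t\,x_i;w_j\rangle}{\prod_{j\ne i}\langle x_i;x_j\rangle},\qquad 
\frac{w_j^2}{(w_j^2,qw_j^2)_1}\,\frac{\prod_{i=1}^n\langle\sqrt t\,w_j;x_i\rangle}{\prod_{l\ne j}\langle w_j;w_l\rangle}.$$
If the distinguished variable ($x_i$ or $w_j$) is scaled, their degrees are $(n-1)-(n-1)=0$ and $-2+n-(n-2)=0$. If it is not scaled, the degree is $r-r=0$.

So neither $L^x$ nor $L^w$ raises $d_r$, and hence neither does $Q_z$. Since $d_r(m_\lambda)=\lambda_1+\dots+\lambda_r$, the operator $Q_z$ is triangular in dominance order.

By Steps 1 and 2, $Q_zK_\lambda$ has the triangularity and orthogonality that define $K_\lambda$. It is therefore a multiple of $K_\lambda$.

**Step 3: the chain.** Apply $\rho_{k-1}$ to $Q_zf$. The parameters of $E^w$ then contain the reciprocal pairs $(\sqrt t\,a_{j+1},\sqrt t/a_j)$ for $k\le j<n$. By Lemma 1(c) we may delete these pairs and put $w_j=\sqrt t\,a_{j+1}$. What remains is the operator $E^w$ in $\mathcal A_k(z)$.

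After this substitution, the parameters $a$ and $\sqrt t\,w_j^\pm$ ($k\le j<n$) of $\tau_z$ form the list $a_k,a_{k+1}^\pm,\dots,a_n^\pm$. We are evaluating at $x_j=a_j$ for $j>k$. So Lemma 1(c) deletes these reciprocal pairs and replaces $f$ by $\rho_kf$. This proves $\rho_{k-1}Q_z=\mathcal A_k(z)\rho_k$.

**Step 4: the eigenvalue.** In one variable, $L_{(a_1,b,c,d)}$ is the Askey–Wilson operator. Its eigenfunction with eigenvalue $\gamma_N$ is
$$R_N(x)=\sum_j\frac{(q^{-N},Uq^{N-1},a_1x^\pm)_j\,q^j}{(q,a_1b,a_1c,a_1d)_j},\qquad R_N(a_1)=1.$$
Since $(1-q^{i-N})(1-Uq^{N-1+i})=q^i(\gamma_i-\gamma_N)$, we have $\tau_zR_N=R_N(z)R_N$. Hence $\mathcal A_1(z)f=f(z)$ for all $f\in\Lambda_1$. Step 3 now gives $\rho_0Q_zK_\lambda=\varphi_\lambda(z)$, which identifies the eigenvalue. ∎

## 4. Proof of Theorem 2

By continuity we may take the parameters generic. We use the following known facts ([O]; [R1, §§3, 5]).

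**(I1)** The polynomial $I_\mu(x;\sigma)$ has total degree $|\mu|$ and top component $P_\mu(x)$. It vanishes at $(\sigma q^{\nu_i}t^{k-i})_i$ unless $\mu\subset\nu$, and is nonzero there for $\nu=\mu$. The degree and the vanishing determine it up to a scalar. The $I_\mu$ with $\mu\subset N^k$ form a basis of $F_N$.

**(I2)** Setting $x_k=\sigma$ in $I_\mu(x;\sigma)$ gives $I_\mu(x_1,\dots,x_{k-1};\sigma t)$ if $\mu_k=0$, and $0$ otherwise. Also $I_{\mu+1^k}(x;\sigma)=I_\mu(x;q\sigma)\prod_i\langle x_i;\sigma\rangle$.

**(I3)** Let $D(\sigma,\zeta)f=\sum_{\varepsilon\in\{\pm1\}^k}C_\varepsilon(v;\sigma,\zeta)f(q^{\varepsilon/2}v)$, where
$$C_\varepsilon=\prod_i\frac{(1-\sigma v_i^{\varepsilon_i})(1-\zeta v_i^{\varepsilon_i})}{1-v_i^{2\varepsilon_i}}\prod_{i<j}\frac{1-tv_i^{\varepsilon_i}v_j^{\varepsilon_j}}{1-v_i^{\varepsilon_i}v_j^{\varepsilon_j}}.$$
Then
$$D(\sigma,\zeta)I_\mu(v;\sqrt q\,\sigma)=q^{-|\mu|/2}\prod_i(1-\sigma\zeta q^{\mu_i}t^{k-i})\,I_\mu(v;\sigma).$$

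**(I4)** The binomial formula holds in $n$ variables:
$$K_\lambda(x)=\sum_{\mu\subset\lambda}c_\mu(\lambda)\Gamma_\mu I_\mu(x;a),\qquad c_\mu(\lambda)=(q/t)^{|\mu|/2}b_\mu I_\mu(s_\lambda;\alpha).$$

For $\mu\subset N^k$, put $N^k-\mu=(N-\mu_k,\dots,N-\mu_1)$ and
$$H_\mu(v)=I_{N^k-\mu}(v;q^{1-N}/\beta)\Big/\prod_{i=1}^k[v_i;\beta]_N .$$
By (I2), this does not depend on $N$. We have $(v_1\cdots v_k)^NP_{N^k-\mu}(v^{-1})=P_\mu(v)$. So $H_\mu$ is holomorphic at $0$, and
$$H_\mu=P_\mu(v)+\text{terms of higher degree}. \tag{5}$$

Next put
$$\Omega(v;s)=\prod_{i=1}^n\frac{(\sqrt{qt}\,vs_i^\pm)_\infty}{(\sqrt{q/t}\,vs_i^\pm)_\infty}.$$
Cancelling factors and telescoping down columns gives, for $N\ge\lambda_1$,
$$\Pi_\lambda(v):=\frac{\Omega(v;s_\lambda)}{\Omega(v;s_\varnothing)}=\prod_{(i,j)\in\lambda}\frac{\langle v;\beta q^{j-1}t^{-i}\rangle}{\langle v;\beta q^{j-1}t^{1-i}\rangle}=\frac{\prod_{j=1}^N\langle v;\beta q^{j-1}t^{-\lambda'_j}\rangle}{[v;\beta]_N}. \tag{6}$$

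The next lemma is a variant of the Cauchy identities in [O, R1]. Olshanski [Ol] gives a type $A$ analogue.

**Lemma 2.** $\displaystyle\prod_{i=1}^k\Pi_\lambda(v_i)=\sum_{\ell(\mu)\le k}c_\mu(\lambda)H_\mu(v)$.

*Proof.* By (6) and (I1), there is such an expansion over $\mu\subset N^k$, with some coefficients $\tilde c_\mu(\lambda)$.

Suppose that $\tilde c_\nu(\lambda)\ne0$ for some $\nu\not\subset\lambda$, and take $\nu$ maximal with this property. Clear the denominators and evaluate at the interpolation point indexed by $N^k-\nu$. The reciprocals of its coordinates are $\beta q^{\nu_i-1}t^{1-i}$. On the right only the term $\nu$ survives, and it is nonzero.

On the left, let $i$ be least with $\nu_i>\lambda_i$, and put $j=\nu_i$. Then $\lambda'_j=i-1$, so a factor of the numerator in (6) vanishes. This is a contradiction. Hence $\tilde c_\mu(\lambda)=0$ unless $\mu\subset\lambda$.

Now expand $\prod_i\Omega(v_i;s)/\Omega(v_i;s_\varnothing)$ at $v=0$ in the $H_\mu$, using (5). The coefficient of $H_\mu$ is an element of $\Lambda_n$, in the variables $s$, of degree at most $|\mu|$. By Macdonald's Cauchy identity [M, VI.4], its top component is $(q/t)^{|\mu|/2}b_\mu P_\mu(s)$. The vanishing just proved and (I1) show that it equals $(q/t)^{|\mu|/2}b_\mu I_\mu(s;\alpha)$. ∎

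For $k=1$, Lemma 2, (I2) and (I4) give
$$\mathcal T\varphi_\lambda=\Pi_\lambda. \tag{7}$$
Applying $\mathcal T$ to (2) therefore gives
$$\sum_{\ell(\mu)\le k}c_\mu(\lambda)\,\mathcal TS_k\big(\Gamma_\mu I_\mu(x;a_k)\big)=\sum_{\ell(\mu)\le k}c_\mu(\lambda)H_\mu .$$
The matrix $c_\mu(\lambda)$ is triangular with nonzero diagonal. Hence
$$\mathcal TS_k\big(\Gamma_\mu I_\mu(x;a_k)\big)=H_\mu(v). \tag{8}$$
The $H_\mu$ with $\mu\subset N^k$ form a basis of $\mathcal TF_N$, so $S_k$ is bijective on $F_N$. The formula for $S_k^{-1}$ follows from (8) and the next lemma.

**Lemma 3.** *For $y=\beta/q$,*
$$\frac{\mathrm{CT}[M_y\,I_\mu(v;y')H_\nu]}{\mathrm{CT}[M_y]}=\delta_{\mu\nu}\,\frac{(t^k)_\mu}{b_\mu\,(qt^{k-1})_\mu}.$$

*Proof.* Let $\mu=\nu$. The component of $I_\mu$ of lowest degree is $P_\mu(v^{-1})$. By (5), only the lowest components of the three factors contribute. The claim is then Macdonald's torus norm formula ([M, VI.9]; [R1, §2]).

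For $\mu\ne\nu$ we adapt the adjointness argument of [R2]. With $\tilde v=q^{\varepsilon/2}v$, we claim that
$$M_y(v)C_\varepsilon(v;y',\zeta)=(-y'\zeta)^kt^{\binom k2}\,M_{\sqrt q\,y}(\tilde v)\,C_{-\varepsilon}\Big(\tilde v;\frac1{\sqrt q\,y},\frac{\sqrt q}\zeta\Big). \tag{9}$$
We compare the two sides factor by factor. In the table $p=v_iv_j$ and $r=v_i/v_j$, and pair factors unchanged by the shift are omitted.

| signs | factor on the left | ratio to the factor of $M_{\sqrt q y}C_{-\varepsilon}$ |
|---|---|---|
| $+$ | $(1-\zeta v_i)(qyv_i,qv_i/y')_\infty/(qy'v_i,v_i/y)_\infty$ | $-y\zeta$ |
| $-$ | $-y'\zeta(1-v_i/\zeta)(qyv_i,v_i/y')_\infty/(y'v_i,v_i/y)_\infty$ | $-y'\zeta$ |
| $++$ | $(qp/t)_\infty/(qtp)_\infty$ | $t^{-1}$ |
| $--$ | $t\,(p/t)_\infty/(tp)_\infty$ | $t$ |
| $+-$ | $(qr,1/r)_\infty/(qtr,t/r)_\infty$ | $1$ |

If $\varepsilon$ has $l$ plus signs, the product of the ratios is $(-y'\zeta)^k$ times $t$ to the power $(k-1)l-\binom l2+\binom{k-l}2=\binom k2$. This proves (9).

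The factor in the last row is holomorphic for $t<|r|<1/(qt)$. So in each term we may move the contour from a small torus with all $|v_i|$ equal to one with all $|\tilde v_i|$ equal. For $f\in\Lambda_k$ this gives
$$\mathrm{CT}\big[M_yH_\nu\,D(y',\zeta)f\big]=(-y'\zeta)^kt^{\binom k2}\,\mathrm{CT}\Big[M_{\sqrt qy}\,f\,D\Big(\frac1{\sqrt q\,y},\frac{\sqrt q}\zeta\Big)H_\nu\Big]. \tag{10}$$

A termwise check gives the operator identity
$$D(\sigma,\zeta')\circ\prod_i[v_i;\sqrt q\,\sigma]_N=q^{-kN/2}\prod_i[v_i;\sigma]_N\circ D(q^N\sigma,\zeta').$$
Apply it to $H_\nu$ with $\sigma=q^{-N-1/2}/y$ and $\zeta'=\sqrt q/\zeta$, and use (I3). It follows that the right side of (10) vanishes when $\zeta=q^{-\nu_i}t^{i-1}/y$, for any $i$.

Choose $i$ with $\mu_i\ne\nu_i$, and take $f=I_\mu(v;\sqrt q\,y')$. By (I3), the left side of (10) is
$$q^{-|\mu|/2}\prod_j(1-q^{\mu_j-\nu_i}t^{i-j})\cdot\mathrm{CT}[M_yH_\nu I_\mu(v;y')].$$
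The prefactor is nonzero for generic $q,t$, so the constant term vanishes. ∎

## 5. Proof of Theorem 3

Again take the parameters generic. Put $\omega_m=(a_1z^\pm)_m$ for $m\in\mathbb Z$. Then
$$G_p\omega_m=(q^{-m}+pa_1bcd\,q^{m-2})\omega_m-q^{-m}(pq^{m-1},a_1bq^{m-1},a_1cq^{m-1},a_1dq^{m-1})_1\,\omega_{m-1}. \tag{11}$$
To check this, divide by $\omega_{m-1}$. Both sides become polynomials of degree at most two in $q^m$, because the terms $q^{-m}$ and $q^{3m}$ cancel on the right. They agree at $q^m=1$ and at $q^m=qz^{\pm1}/a_1$.

Let $h_m=1/(q\beta_0v^\pm)_m$. Define an injective linear map by $\mathcal T'e_m=(1-t^nq^m)h_m$ for $m\in\mathbb Z$. From (11) and $h_{m-1}=(\beta_0q^mv^\pm)_1h_m$ we get
$$\mathcal T'\,G_{qt^n}/\beta_0=(v+v^{-1})\,\mathcal T',\qquad \mathcal T'(G_0/\beta_0-\eta)e_m=\langle v;\eta\rangle h_m .$$
We also have
$$\eta\big((v^{-1}-\eta)(1-t^nq^m)-\langle v;\eta\rangle\big)=(1-\eta v)(1-\beta_0q^m/v).$$
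Together these give
$$\eta\,\mathcal T'W_\lambda e_m=h_m\cdot\big(\chi(v)(1-\eta v)(1-\beta_0q^m/v)\big)^\flat(v+v^{-1}). \tag{12}$$
The polynomial on the right has coefficient $-\eta t^{n/2}(1-q^m)$ in degree $n$. Hence $W_\lambda\neq0$.

Write $\varphi_\lambda=\sum_mp_me_m$. By (7),
$$\sum_mp_m(1-\beta_0q^m/v)h_m=(1-\beta_0/v)\,\Pi_\lambda(\sqrt q\,v).$$
By (12), it suffices to show that $\chi(v)(1-\eta v)(1-\beta_0/v)\Pi_\lambda(\sqrt q\,v)$ is invariant under $v\mapsto v^{-1}$.

The definition of $\Omega$ gives $\Omega(\sqrt q\,v;s_\lambda)/\Omega(v/\sqrt q;s_\lambda)=t^{-n}\chi(v^{-1})/\chi(v)$. For $\lambda=\varnothing$ this ratio telescopes. Dividing the two ratios gives
$$\frac{\Pi_\lambda(\sqrt q\,v)}{\Pi_\lambda(v/\sqrt q)}=\frac{\chi(v^{-1})(1-\eta/v)(1-\beta_0v)}{\chi(v)(1-\eta v)(1-\beta_0/v)}.$$
Since $\Pi_\lambda(v)=\Pi_\lambda(v^{-1})$, this is the required invariance.

Finally, the two polynomials that define $W_\lambda$ have degrees $n$ and $n-1$, and are linear in $\chi$. This gives the remaining assertions. ∎

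## 6. Jacobi and Jack polynomials

Let $\theta,A,B>0$. Let $J_\lambda(X)$ be the $BC_n$ Jacobi polynomial for the weight
$$\prod_iX_i^{A-1}(1-X_i)^{B-1}\prod_{i<j}|X_i-X_j|^{2\theta}\quad\text{on }[0,1]^n,$$
with base point $0$. The symplectic characters are the case $\theta=1$, $A=B=\frac32$. Since (1) determines the operators, ours then coincide with those of [dGP].

From now on $(x)_\mu=\prod_{(i,j)\in\mu}(x+j-1-\theta(i-1))$, so that $(x)_m$ is the rising factorial. Also $P_\mu$ is now the monic Jack polynomial, and $F_N$ refers to degree in the $X_i$. Put
$$A'=A+(n-1)\theta,\qquad C=A'+B,\qquad h=(C+n\theta)/2 .$$

Given nodes $c_0,\dots,c_m$ with weights $g_0,\dots,g_m>0$, define
$$\mathcal L=\sum_{i=1}^m\frac{\prod_r(X_i-c_r)}{\prod_{j\ne i}(X_i-X_j)}\Big(\partial_i^2+\sum_r\frac{g_r}{X_i-c_r}\,\partial_i\Big).$$
For ordered nodes, the *Dixon–Anderson law* is the probability measure on $c_0<X_1<c_1<\dots<X_m<c_m$ with density proportional to
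$$\prod_{i<j}(X_j-X_i)\prod_{i,r}|X_i-c_r|^{g_r-1}.$$
Each summand of $\mathcal L$ is in Sturm–Liouville form for this density. So $\mathcal L$ is symmetric for this law. Put
$$\tau_Z=\sum_{j\ge0}\frac{Z^j}{j!\,(A')_j}\prod_{i=0}^{j-1}\big(i(i+C-1)-\mathcal L\big).$$

For the inverse, define
$$\nabla_mF(u)=\sum_{\varepsilon\in\{\pm1\}^m}\prod_i\frac1{2\varepsilon_iu_i}\prod_{i<j}\frac{\varepsilon_iu_i+\varepsilon_ju_j+\theta}{\varepsilon_iu_i+\varepsilon_ju_j}\,F(u+\varepsilon/2).$$
For a partition $\kappa$ with at most $k$ parts, let $\mathrm{ev}_m$ substitute $u_m=\sigma+\theta(k-m)+\kappa_m/2$. Set
$$\mathcal D_\kappa^\sigma=\frac{\mathrm{ev}_1\nabla_1^{\kappa_1-\kappa_2}\ \mathrm{ev}_2\nabla_2^{\kappa_2-\kappa_3}\cdots\mathrm{ev}_k\nabla_k^{\kappa_k}}{\prod_{(i,j)\in\kappa}\big(\kappa_i-j+1+\theta(\kappa'_j-i)\big)} .$$

**Theorem 4.**

(a) *The relations (1) hold for $J_\lambda$ with*
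$$Q_Zf=\mathbb E_W[\tau_Zf],\qquad \mathcal A_k(Z)f=\mathbb E_W\big[(\tau_Zf)|_{X_k=0}\big].$$
*Here $W$ has a Dixon–Anderson law, and the nodes and weights are as follows.*

| | law of $W$ | operator $\mathcal L$ in $\tau_Z$ |
|---|---|---|
| $Q_Z$ | nodes $X_1,\dots,X_n$; weights $\theta,\dots,\theta$ | nodes $0,W_1,\dots,W_{n-1},1$; weights $A,\theta,\dots,\theta,B$ |
| $\mathcal A_k$ | nodes $0,X_1,\dots,X_{k-1}$; weights $(n-k+1)\theta,\theta,\dots,\theta$ | nodes $0,W_1,\dots,W_{k-1},1$; weights $A+(n-k)\theta,\theta,\dots,\theta,B$ |

(b) *Let $\pi_m(u)=\prod_{j=0}^{m-1}(u^2-(h+j)^2)$ and $\Gamma_\mu=(-1)^{|\mu|}/\big((n\theta)_\mu(A')_\mu\big)$. Let $\mathcal T$ send $\Gamma_{(m)}Z^m$ to $1/\pi_m(u)$, and let $\sigma=1-N-h$. Then for $f\in F_N$,*
$$S_k^{-1}f=\sum_{\mu\subset N^k}\Gamma_\mu P_\mu(X)\ \mathcal D^\sigma_{N^k-\mu}\Big[\prod_{i=1}^k\pi_N(u_i)\cdot\mathcal Tf\Big]. \tag{13}$$

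(c) *For the Jack basis $P_\lambda(1-X)/P_\lambda(1^n)$, the inverse of the separating operator of [KMS] is also given by (13). In this case $\pi_m(u)=(u+1)_m$, $\ \Gamma_\mu=1/(n\theta)_\mu$, $\ \sigma=-N$, and*
$$\nabla_mF=\sum_\varepsilon\varepsilon_1\cdots\varepsilon_m\prod_{\varepsilon_i=1,\ \varepsilon_j=-1}\frac{u_i-u_j+\theta}{u_i-u_j}\,F(u+\varepsilon/2).$$

*Proof.* Put $q=e^{-\hbar}$, $t=q^\theta$ and $(a,b,c,d)=(q^A,1,-q^B,-1)$. Our algebraic identities hold at these values by continuity. Put $X=(2-x-x^{-1})/4$, and define $W$ and $Z$ likewise. As $\hbar\to0$, we have $K_\lambda\to J_\lambda$ [K, §4.4].

(a) Taylor expansion gives $\hbar^{-2}L_u\to\mathcal L$. The parameters $(a,b,c,d)$ contribute nodes $0,1$ with weights $A,B$. A pair $q^{g/2}w^{\pm1}$ contributes the node $W$ with weight $g$. The polynomials involved have bounded degree, so the convergence is coefficientwise.

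Also $\hbar^{-2}\gamma_j\to j(j-1+\sum_r g_r)$. Hence $\tau_z\to\tau_Z$. As in Lemma 1(b), the symmetry of $\mathcal L$ identifies the limit of $E_u$ with the Dixon–Anderson expectation. Now let $\hbar\to0$ in Theorem 1.

(b) By (3), $I_\mu(x;a_k)\to(-4)^{|\mu|}P_\mu(X)$, and $\hbar^{-2|\kappa|}I_\kappa(q^u;q^\sigma)$ has a limit $I^0_\kappa(u;\sigma)$. Since $\beta=q^h$, identity (8) becomes
$$\prod_i\pi_N(u_i)\cdot\mathcal TS_k(\Gamma_\mu P_\mu)=I^0_{N^k-\mu}(u;1-N-h).$$
It remains to show that $\mathcal D^\sigma_\kappa I^0_\nu(u;\sigma)=\delta_{\kappa\nu}$.

Take $\zeta=1/\sigma$ in (I3), use (I2), and pass to the limit. In $m$ variables this gives
$$\nabla_mI^0_\nu(u;\sigma)=\prod_{i=1}^m\big(\nu_i+\theta(m-i)\big)\,I^0_{\nu-1^m}(u;\sigma+\tfrac12),$$
where the right side is zero if $\nu_m=0$.

Thus $\nabla_k^{\kappa_k}$ kills $I^0_\nu$ if $\nu_k<\kappa_k$. By (I2), $\mathrm{ev}_k$ then kills it if $\nu_k>\kappa_k$. If $\nu_k=\kappa_k$, we obtain a multiple of an interpolation polynomial in $k-1$ variables. Its index is $(\nu_i-\kappa_k)_{i<k}$ and its parameter is $\sigma+\theta+\kappa_k/2$. Continue by induction. For $\nu=\kappa$, the factors collected multiply to the denominator of $\mathcal D^\sigma_\kappa$.

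(c) As $A\to\infty$, we have $J_\lambda(X)\to P_\lambda(1-X)/P_\lambda(1^n)$ [RKV]. Apply (13) to $f=\prod_i\varphi_\lambda(Z_i)$, so that the left side is $\rho_kJ_\lambda$. Replace $u$ by $u+1-h$.

Then $(-A)^{-m}\pi_m$, $\ (-A)^{|\mu|}\Gamma_\mu$ and $(-A)^m\nabla_m$ converge to the objects listed in (c). The powers of $-A$ cancel, because $|\mu|+|N^k-\mu|=kN$. So the limiting formula is a left inverse of the Jack operator $S_k$ on $F_N$. As $F_N$ is finite-dimensional and preserved by $S_k$, it is the inverse. ∎

Theorem 3 also has a Jacobi limit. By (11), $\hbar^{-2}(G_{qt^n}/\beta_0-2)$ and $\hbar^{-1}(G_0/\beta_0-\eta)$ tend to differential operators of orders two and one. Hence $\hbar^{-2n}W_\lambda$ tends to a differential operator of order $2n$ that annihilates $J_\lambda(Z,0,\dots,0)$.

## 7. A positive product formula

**Theorem 5.** *Suppose that $\frac12\le B\le\min(A,\theta)$. For all $Z\in[0,1]$ and $X\in[0,1]^n$ there is a probability measure $\nu_{Z,X}$ on $[0,1]^n$ such that, for every $\lambda$,*
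$$J_\lambda(Z,0,\dots,0)\,J_\lambda(X)=\int J_\lambda\,d\nu_{Z,X}.$$

*Proof.* We have $Q_Z1=1$. By Theorem 4(a), continuity in $X$ and the Riesz representation theorem, it suffices to prove the following. For fixed nodes $(c_0,\dots,c_n)=(0,W_1,\dots,W_{n-1},1)$, the operator $\tau_Z$ preserves nonnegativity on the interlacing region.

This is a statement about a simplex. The argument below is in the spirit of [X, GS] and uses Kingman's radial addition.

Anderson's coordinates $\xi_r=\prod_i(c_r-X_i)/\prod_{s\ne r}(c_r-c_s)$ map the interlacing region onto the simplex $\sum_r\xi_r=1$, $\xi_r>0$ [A]. They carry the Dixon–Anderson law to the Dirichlet law with parameters $g=(A,\theta,\dots,\theta,B)$, whose sum is $C$. They identify $F_m$ with the polynomials of degree at most $m$ in $\xi$.

By symmetry and the limit of Lemma 1(a), $\mathcal L$ acts on the orthogonal complement $F_m\ominus F_{m-1}$ by $m(m+C-1)$. So $\tau_Z$ acts there by
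$$r_m(Z)={}_2F_1(-m,m+C-1;A';Z).$$

Let $\xi'$ have this Dirichlet law. Consider the Bernstein–Durrmeyer operator
$$\mathcal B_Nf(\xi)=\sum_{|l|=N}\frac{N!}{l!}\,\xi^l\,\frac{\mathbb E[f(\xi')\xi'^l]}{\mathbb E[\xi'^l]} .$$
It is symmetric for the Dirichlet law. For $f=\xi^j$ with $|j|=m$, the ratio of expectations is $\prod_r(g_r+l_r)_{j_r}/(C+N)_m$. The factorial moments of the multinomial law then give
$$\mathcal B_N\xi^j\equiv\frac{(N-m+1)_m}{(C+N)_m}\,\xi^j \pmod{F_{m-1}}.$$
This coefficient is therefore the eigenvalue of $\mathcal B_N$ on $F_m\ominus F_{m-1}$.

Let $\mathsf b$ be the probability measure on $[0,1]$ with density proportional to $Z^{A'-1}(1-Z)^{B-1}$. The Chu–Vandermonde sum gives
$$\int(1-Z)^Nr_m(Z)\,d\mathsf b=\frac{(B)_N}{(C)_N}\,\frac{(N-m+1)_m}{(C+N)_m}.$$
Hence
$$\int(1-Z)^N\tau_Zf\,d\mathsf b=\frac{(B)_N}{(C)_N}\,\mathcal B_Nf. \tag{14}$$

For $p,p'\ge0$, put $p\oplus p'=p+p'+2\omega\sqrt{pp'}$. Here $\omega$ is a fresh random variable on $[-1,1]$ with density proportional to $(1-\omega^2)^{B-3/2}$, or a fair sign if $B=\frac12$. Gegenbauer's product formula for Bessel functions says that
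$$\mathbb E\,{}_0F_1\big(;B;s(p\oplus p')\big)={}_0F_1(;B;sp)\,{}_0F_1(;B;sp').$$

Take independent variables $\zeta_r\sim\mathrm{Beta}(B,g_r-B)$, with $\zeta_r=1$ if $g_r=B$. This is possible because $B\le g_r$. For fixed $\xi$, put
$$\varrho=\xi_0\xi'_0\zeta_0\oplus\dots\oplus\xi_n\xi'_n\zeta_n .$$
Then $0\le\varrho\le1$ by the Cauchy–Schwarz inequality. Since $\mathbb E\zeta_r^l=(B)_l/(g_r)_l$,
$$\mathbb E\big[{}_0F_1(;B;s\varrho)\mid\xi'\big]=\prod_r{}_0F_1(;g_r;s\xi_r\xi'_r).$$
Compare coefficients of $s^N$, and use $\mathbb E[\xi'^l]=\prod_r(g_r)_{l_r}/(C)_N$. This shows that $\mathbb E[\varrho^Nf(\xi')]$ equals the right side of (14) at $\xi$. Consequently
$$\int\psi(Z)\,\tau_Zf(\xi)\,d\mathsf b(Z)=\mathbb E\big[\psi(1-\varrho)f(\xi')\big]$$
for every polynomial $\psi$, and hence for every continuous $\psi$.

If $f\ge0$, the right side is nonnegative whenever $\psi\ge0$. So the polynomial $Z\mapsto\tau_Zf(\xi)$ is nonnegative on $[0,1]$. ∎

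## References

- [A] G. W. Anderson, A short proof of Selberg's generalized beta formula, *Forum Math.* 3 (1991).
- [C] C. Cuenca, Asymptotic formulas for Macdonald polynomials and the boundary of the $(q,t)$-Gelfand–Tsetlin graph, *SIGMA* 14 (2018); arXiv:1704.02429.
- [dGP] J. de Gier, A. Ponsaing, Separation of variables for symplectic characters, arXiv:1009.2831.
- [G] R. A. Gustafson, Some $q$-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras, *Trans. AMS* 341 (1994).
- [GP] V. Gorin, G. Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, *Ann. Probab.* 43 (2015).
- [GS] R. C. Griffiths, D. Spanò, Orthogonal polynomial kernels and canonical correlations for Dirichlet measures, *Bernoulli* 19 (2013).
- [K] T. H. Koornwinder, Okounkov's $BC$-type interpolation Macdonald polynomials and their $q=1$ limit, arXiv:1408.5993.
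- [KMS] V. B. Kuznetsov, V. V. Mangazeev, E. K. Sklyanin, $Q$-operator and factorised separation chain for Jack polynomials, *Indag. Math.* 14 (2003).
- [KS] V. B. Kuznetsov, E. K. Sklyanin, Factorization of symmetric polynomials, arXiv:math/0501257.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [Ma] Y. Masuda, Kernel identities for van Diejen's $q$-difference operators and transformation formulas for multiple basic hypergeometric series, arXiv:1112.4230.
- [O] A. Okounkov, $BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials, *Transform. Groups* 3 (1998).
- [Ol] G. Olshanski, Interpolation Macdonald polynomials and Cauchy-type identities, arXiv:1712.08018.
- [R1] E. M. Rains, $BC_n$-symmetric polynomials, *Transform. Groups* 10 (2005); arXiv:math/0112035.
- [R2] E. M. Rains, A difference-integral representation of Koornwinder polynomials, arXiv:math/0409437.
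- [RKV] M. Rösler, T. H. Koornwinder, M. Voit, Limit transition between hypergeometric functions of type $BC$ and type $A$, *Compos. Math.* 149 (2013).
- [RR] H. Remling, M. Rösler, Convolution algebras for Heckman–Opdam polynomials derived from compact Grassmannians, arXiv:0911.5123.
- [X] Y. Xu, Summability of Fourier orthogonal series for Jacobi weight functions on the simplex in $\mathbb R^d$, *Proc. AMS* 126 (1998).
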